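\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}

\title[Explosion of smoothness]{Explosion of smoothness for conjugacies between hyperbolic systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

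\begin{abstract}
A topological conjugacy between two expanding circle maps, or between two Anosov diffeomorphisms of the two-torus, is smooth as soon as it has an invertible derivative at one point. This phenomenon, which goes back to Sullivan and to Ferreira--Pinto, is called explosion of smoothness. We establish its sharp form in every dimension, for expanding maps and for transitive Anosov diffeomorphisms and flows, with no assumption of conformality, pinching or irreducibility. A conjugacy is a $C^\infty$ diffeomorphism if it has, at a single point, a Taylor expansion whose order exceeds the ratio of the extreme expansion rates along the orbit of that point. The same conclusion holds if the conjugacy agrees with a smooth map on a set of positive volume. The proof applies to every continuous equivariant map from such a system to a smooth dynamical system on a closed manifold. As a consequence, a closed negatively curved manifold whose stable distribution is smooth at one point is locally symmetric.
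\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

This paper is about the following pointwise notion of regularity, applied to conjugacies between dynamical systems.

\begin{definition}\label{d.pointwise}
Let $h: X \to Y$ be a continuous map between smooth Riemannian manifolds and let $\alpha>0$. The map $h$ is {\em $\alpha$-smooth at a point} $x \in X$ if there is a smooth map $P$ from a neighborhood of $x$ to $Y$ such that
$$ \dist(h(z), P(z)) = O(\dist(x,z)^{\alpha}) \quad \mbox{as } z \to x. $$
It is {\em smooth at} $x$ if it is $\alpha$-smooth at $x$ for every $\alpha$.
\end{definition}

A map which is smooth at $x$ may fail to be differentiable at every other point. A conjugacy between hyperbolic systems is in general only H\"older continuous. In low dimension, however, its regularity at one point spreads over the whole manifold.

\begin{theorem}\label{t.SFP}
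Let $h$ be a topological conjugacy between two smooth expanding maps of the circle, or between two smooth Anosov diffeomorphisms of $\T^2$. If $h$ has an invertible derivative at one point, then $h$ is a smooth diffeomorphism.
\end{theorem}

For circle maps this goes back to Sullivan \cite{Su} (see also \cite{dF}). For surfaces it is due to Ferreira and Pinto \cite{FP}, who call the phenomenon {\em explosion of smoothness}. The passage from $C^1$ to $C^\infty$ is in \cite{SS} and \cite{Ll}. There are analogous theorems for M\"obius groups \cite{Tu} and for multimodal maps \cite{APP}. In all these results the dynamics is conformal on the expanding directions, so that a small ball can be blown up to unit size with bounded distortion.

Does smoothness still explode in higher dimension, where there is no such control of the distortion? The regularity theorems available there start from information on the whole manifold. De la Llave \cite{Ll} showed that a conjugacy between Anosov diffeomorphisms is smooth if it is of class $C^k$ everywhere, for $k$ large in terms of the extreme rates over all orbits. Kalinin, Sadovskaya and Wang \cite{KSW} start from weak differentiability, when one system is a toral automorphism and the other is a perturbation of it. Gogolev and Rodriguez Hertz \cite{GRH} start from the matching of Jacobians at all periodic points of suitable expanding maps. For general Anosov systems it has remained open, as far as we know, whether a conjugacy can be smooth at one point, or even on an open set, without being smooth everywhere. We answer this question in the following setting.

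\begin{setup}\label{set.main}
Let $M$ be a closed connected manifold. Let $f: M \to M$ be
\begin{itemize}
\item[(E)] a smooth expanding map; or
\item[(D)] a smooth transitive Anosov diffeomorphism; or
\item[(F)] the time-one map of a smooth transitive Anosov flow $f^t$.
\end{itemize}
Write $E^u$ for the strong unstable bundle and $W^u(x)$ for the strong unstable leaf through $x$. In case (E), we put $E^u = TM$ and $W^u(x) = M$. Let $Y$ be a closed manifold, $F: Y \to Y$ a smooth map and $h: M \to Y$ a continuous map with
$$ h \circ f = F \circ h. $$
In case (F), we require that $F$ be the time-one map of a smooth flow $F^t$ and that $h \circ f^t = F^t \circ h$ for all $t$. We call $h$ a {\em conjugacy} if it is a homeomorphism and $F$ is of the same type (E), (D) or (F) as $f$.
\end{setup}

The literal extension of Theorem \ref{t.SFP} is false, and no order of smoothness can be sufficient for all systems at once. This is shown by an example of de la Llave \cite{Ll}.

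\begin{example}\label{ex.Llave}
Let $A_1, A_2 \in {\rm SL}(2,\Z)$ have leading eigenvalues $1 < \lambda_1 < \lambda_2$, and assume that $\alpha_0 := \log \lambda_2/\log \lambda_1$ is not an integer. Then the automorphism $A_1 \times A_2$ of $\T^4$ has smooth perturbations to which it is conjugate by a $C^{\alpha_0}$ diffeomorphism that is not smooth.
\end{example}

So the order must depend on the expansion rates. Only the rates along the orbit of the given point turn out to matter.

\begin{definition}\label{d.rates}
In Set-up \ref{set.main}, choose Riemannian metrics on $M$ and $Y$. For $m \geq 1$, put
$$ a_m(x) := \log \max \{1, \| D_{h(x)} F^m \| \}, \qquad b_m(x) := - \log \| (D_x f^m|_{E^u})^{-1} \|, $$
and define
$$ \chi(x) := \inf_{m} \limsup_{l \to \infty} \frac{1}{lm} \sum_{i=0}^{l-1} a_m(f^{im}x), \qquad
\mu(x) := \sup_{m} \liminf_{l \to \infty} \frac{1}{lm} \sum_{i=0}^{l-1} b_m(f^{im}x). $$
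The {\em unstable critical order} at $x$ is $\alpha^u(x) := \chi(x)/\mu(x)$. It is bounded by the finite number
$$ \alpha^u_* := \chi_*/\mu_*, \quad \mbox{where } \chi_* := \inf_m \frac{\max a_m}{m} \mbox{ and } \mu_* := \sup_m \frac{\min b_m}{m} > 0. $$
For a conjugacy of type (D) or (F), reversing time defines $\alpha^s(x)$, and the {\em critical order} is $\alpha(x) := \max\{\alpha^u(x), \alpha^s(x)\}$. In case (E), we put $\alpha(x) := \alpha^u(x)$.
\end{definition}

For a conjugacy, these numbers have a simple meaning at every periodic point and at almost every point of every ergodic measure. There $\chi(x)$ is the largest Lyapunov exponent of $F$ at $h(x)$, and $\mu(x)$ is the smallest positive Lyapunov exponent of $f$ at $x$ (see Lemma \ref{l.rates}). We can now state the main theorem.

\begin{theorem}\label{t.main}
In Set-up \ref{set.main}, let $h$ be a conjugacy. Assume one of the following.
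\begin{itemize}
\item[(i)] There is a point $x \in M$ at which $h$ is $\alpha$-smooth for some $\alpha > \alpha(x)$.
\item[(ii)] There is a set $S \subset M$ of positive volume on which $h$ agrees with a map of class $C^{\alpha}$, defined near $S$, where $\alpha > \alpha(x)$ for all $x \in S$.
\end{itemize}
Then $h$ is a smooth diffeomorphism. In particular, a conjugacy which is smooth at one point is a smooth diffeomorphism.
\end{theorem}

In Example \ref{ex.Llave} the critical order equals $\alpha_0$ at every point (see Example \ref{ex.sharp}). So the strict inequalities in (i) and (ii) cannot be relaxed.

Theorem \ref{t.main} also sharpens de la Llave's theorem, because a globally $C^\alpha$ conjugacy may be tested on the most favorable orbit instead of the least favorable one. The extreme case is the following.

\begin{corollary}\label{c.conformal}
In Set-up \ref{set.main}, assume that $f$ has a periodic orbit whose return map acts conformally on $E^u$, for some inner product. In cases (D) and (F), assume that there is also such an orbit for the stable bundle. Then every conjugacy which is a $C^1$ diffeomorphism is a smooth diffeomorphism.
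\end{corollary}

Both statements are deduced from a criterion for smoothness along unstable leaves, in which $F$ need not be hyperbolic and $h$ need not be injective. To state it, embed $Y$ in some $\R^N$ and use a metric on $M$ adapted to $f$. Let $e_x: E^u_x \to W^u(x)$ be the exponential map of the leaf and let $\B(\rho) \subset E^u_x$ be the open ball of radius $\rho$. Let $B_n(x,\rho)$ be the set of $z \in W^u(x)$ such that $f^i z$ lies at leaf distance less than $\rho$ from $f^i x$ for $0 \leq i \leq n$.

\begin{theorem}\label{t.leaf}
In Set-up \ref{set.main}, the following are equivalent.
\begin{itemize}
\item[(1)] The map $h$ is smooth on every unstable leaf, and its leafwise derivatives of every order are continuous on $M$.
\item[(2)] For some $x \in M$, some $r>0$ and some smooth map $P$ from a neighborhood of $x$ in $W^u(x)$ to $Y$,
$$ \lim_{n \to \infty} \ \sup_{z \in B_n(x,r)} |F^n (P(z)) - F^n(h(z))| = 0. $$
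\item[(3)] For some $x \in M$ and some $\alpha > \alpha^u(x)$, the restriction of $h$ to $W^u(x)$ is $\alpha$-smooth at $x$.
\item[(4)] Some unstable leaf contains a set $S$ of positive leaf volume on which $h$ agrees with a map of class $C^\alpha$, defined near $S$ in the leaf, where $\alpha > \alpha^u(x)$ for all $x \in S$.
\item[(5)] For some $\alpha > \alpha^u_*$, there are points $x_j \in M$, radii $\rho_j \to 0$ and polynomial maps $Q_j: E^u_{x_j} \to \R^N$ of bounded degree such that
$$ |h \circ e_{x_j} - Q_j| \leq \rho_j^{\alpha} \quad \mbox{on } \B(\rho_j). $$
\end{itemize}
\end{theorem}

By (5), a map $h$ which is not smooth along the leaves stays away from polynomials at every point and every small scale. Dichotomies of this kind are classical for functions of Weierstrass type (see \cite{KMY}). With one-dimensional leaves, a related dichotomy appears in the work of Tsujii and Zhang \cite{TZ}.

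Since $F$ is arbitrary, Theorem \ref{t.leaf} applies to invariant distributions, viewed as maps to Grassmann bundles. This reduces the hypothesis of the rigidity theorem of Benoist--Foulon--Labourie \cite{BFL} and Besson--Courtois--Gallot \cite{BCG} to a condition at one point. Hasselblatt \cite{Ha} had reduced it to a finite order of differentiability on the whole unit tangent bundle.

\begin{corollary}\label{c.geodesic}
Let $X$ be a closed connected Riemannian manifold with sectional curvature in $[-b^2, -a^2]$, where $0 < a \leq b$, and let $\alpha > 2b/a$. Assume that the strong stable distribution of the geodesic flow is $\alpha$-smooth at one unit tangent vector, or agrees with a distribution of class $C^\alpha$ on a set of positive Liouville measure. Then $X$ is locally symmetric.
\end{corollary}

The idea behind Theorem \ref{t.leaf} is the following. A Taylor polynomial $P$ of $h$ at $x$ gives smooth maps
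$$ u_n = F^n \circ P \circ f^{-n} $$
which approximate $h$ on unstable discs of a fixed size. The difficulty is to bound their derivatives. The chain rule gives an exponentially growing bound for $Du_n$, and without conformality there is no distortion estimate to improve it. Non-stationary normal forms would make $u_n$ polynomial. But they are continuous under a narrow band condition on the spectrum \cite{GK} and only measurable in general \cite{KS}, so they give no uniform bound.

We therefore estimate a single derivative $D^k u_n$ of high order. In one step its leading term is multiplied by at most $\|DF\| \cdot \|Df^{-1}|_{E^u}\|^k$, which is small for large $k$. After rescaling, the remaining terms are either quadratic in the lower derivatives or carry a small coefficient. The lower derivatives are controlled by $D^k u_n$ and by the oscillation of $u_n$. This oscillation is small because $u_n$ is close to the {\em continuous} map $h$. Hence a bound for $D^k u_n$ reproduces itself at every step.

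The gain from rescaling a high derivative is the one that underlies Yomdin's work on volume growth \cite{Yo}. There the domain has to be subdivided and reparametrized to keep the image small. Here the continuity of $h$ keeps it small, so the parametrization can be retained.

\medskip
Section \ref{s.prelim} collects facts on unstable leaves, Bowen balls and the rates of Definition \ref{d.rates}. Section \ref{s.estimate} contains the estimate just described, and Section \ref{s.leaf} derives Theorem \ref{t.leaf} from it. Theorem \ref{t.main} and Corollary \ref{c.conformal} are proved in Section \ref{s.conjugacy}. Section \ref{s.examples} discusses examples and proves Corollary \ref{c.geodesic}. Smooth always means $C^\infty$. For the standard facts of hyperbolic dynamics we refer to \cite{HPS} and \cite{KH}.

\section{Propagation of smoothness: Preliminaries}\label{s.prelim}

From here to the end of Section \ref{s.conjugacy} we work in Set-up \ref{set.main}.

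\subsection{Plaques}\label{ss.plaques}

Fix a smooth metric on $M$ for which $\|(D_xf|_{E^u})^{-1}\| < 1$ at every point. Write $d^u$ and $\vol$ for the induced distance and volume on the unstable leaves. The {\em plaque} $W_\rho(x) := e_x(\B(\rho))$ is the $d^u$-ball of radius $\rho$ about $x$. We identify $E^u_x$ with $\R^d$ by an orthonormal frame, which we choose to be continuous near any point under consideration.

There are constants $r_0 \in (0,1)$, $\kappa \in (0,1)$ and $K_j > 0$ with the following properties.

\begin{itemize}
\item[(U1)] The maps $e_x: \B(r_0) \to M$ are embeddings and depend continuously on $x$ in the $C^\infty$ topology.
\item[(U2)] The map $f$ is injective on $W_{r_0}(x)$. The inverse branch $f_x^{-1}$ which sends $fx$ to $x$ is defined on $W_{r_0}(fx)$, and the map $g_x := e_x^{-1} \circ f_x^{-1} \circ e_{fx}$ satisfies
$$ g_x(0) = 0, \qquad \|Dg_x\| \leq \kappa, \qquad \|D^j g_x\| \leq K_j \ \mbox{ for } j \geq 2 $$
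on $\B(r_0)$.
\item[(U3)] If $U$ is a nonempty open subset of an unstable leaf, then $\bigcup_{t \geq 0} f^t(U)$ is dense in $M$. Here $t$ is an integer in cases (E) and (D), and a real number in case (F).
\end{itemize}

Properties (U1) and (U2) come from the unstable manifold theorem. For (U3), recall that the points with dense forward orbit are dense in $M$. This settles case (E). In the other cases the local stable manifolds through $U$, weak stable ones in case (F), cover an open set. So some point of $U$ is forward asymptotic to a dense orbit, and its own forward orbit is dense.

Give $Y \subset \R^N$ the induced metric. Extend $F$ to a compactly supported smooth map $\R^N \to \R^N$ which near $Y$ equals $F \circ \pi$, where $\pi$ is the nearest point projection to $Y$. We keep the name $F$ for the extension. The norm of $DF^m$ at a point of $Y$ is not changed by this. Put
$$ L := \max\{1, \sup \|DF\|\}. $$

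\subsection{Bowen balls}

Let $\rho \leq r_0$. By (U2), the map $f^n$ sends the Bowen ball $B_n(x,\rho)$ diffeomorphically onto $W_\rho(f^n x)$. We denote the inverse by $f_x^{-n}$. The {\em proportion} of a subset $E \subset W_\rho(y)$ is the Lebesgue measure of $e_y^{-1}(E) \cap \B(\rho)$ divided by that of $\B(\rho)$.

Bowen balls can be very eccentric, but they have the covering properties of round balls. This gives the following form of the density theorem.

\begin{lemma}\label{l.density}
Let $S$ be a compact subset of an unstable leaf with $\vol S > 0$. For every sufficiently small $\rho > 0$, there is a point $x \in S$ such that the proportion of $f^n(S \cap B_n(x,\rho))$ in $W_\rho(f^n x)$ is at least $1/2$ for all $n \geq 0$ and tends to $1$ as $n \to \infty$.
\end{lemma}

\begin{proof}
The logarithm of the Jacobian of $f$ along the leaves is uniformly Lipschitz on plaques, and $d^u(f^i z, f^i x) \leq \kappa^{n-i} r_0$ for $z \in B_n(x,r_0)$ and $0 \leq i \leq n$. So the Jacobian of $f^n$ varies on $B_n(x,r_0)$ by a bounded factor. Hence there is a constant $K \geq 1$, independent of $x$, $n$ and $\rho \leq r_0/3$, such that
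\begin{itemize}
\item[(a)] $\vol B_n(x,3\rho) \leq K \vol B_n(x,\rho)$; and
\item[(b)] for measurable $E \subset B_n(x,\rho)$, the proportion of $f^n(E)$ in $W_\rho(f^nx)$ is at most $K \vol E/\vol B_n(x,\rho)$.
\end{itemize}

If $n' \geq n$ and $B_{n'}(x',\rho)$ meets $B_n(x,\rho)$, then $B_{n'}(x',\rho) \subset B_n(x,3\rho)$ by the triangle inequality. Consider any family of Bowen balls of radius $\rho$ in one leaf. Choose a maximal disjoint subfamily among those with $n=0$, enlarge it maximally by those with $n=1$, and so on. The result is a disjoint subfamily whose enlargements of radius $3\rho$ cover the original family. By (a), the maximal function
$$ \varphi^*(x) := \sup_{n \geq 0} \frac{1}{\vol B_n(x,\rho)} \int_{B_n(x,\rho)} |\varphi| $$
of an integrable function $\varphi$ on the leaf therefore satisfies
\begin{equation}\label{e.maximal}
\vol \{ \varphi^* > s \} \leq K s^{-1} \|\varphi\|_{L^1}.
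\end{equation}
The diameter of $B_n(x,\rho)$ tends to zero. By (\ref{e.maximal}) and approximation by continuous functions, the relative volume of $S$ in $B_n(x,\rho)$ tends to $1$ for almost every $x \in S$. By (b), the proportion in the lemma tends to $1$ for these $x$.

Let $x_0$ be a Lebesgue density point of $S$ and let $\varphi$ be the indicator function of $W_{2\rho}(x_0) \setminus S$. Then $\|\varphi\|_{L^1} = o(\rho^d)$ as $\rho \to 0$. Since $K$ does not depend on $\rho$, the inequality (\ref{e.maximal}) shows that for small $\rho$ the set of $x \in S \cap W_\rho(x_0)$ with $\varphi^*(x) \leq 1/(2K)$ has positive volume. For such $x$, all the balls $B_n(x,\rho)$ lie in $W_{2\rho}(x_0)$. So by (b) the proportion in the lemma is at least $1/2$ for every $n$. Almost every such $x$ has both properties.
\end{proof}

\subsection{Expansion rates along one orbit}

\begin{definition}\label{d.controlled}
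Let $m \geq 1$ be an integer and let $a, b, C > 0$. A point $x \in M$ is {\em $(m,a,b,C)$-controlled} if for all $l \geq 1$,
$$ \sum_{i=0}^{l-1} a_m(f^{im}x) \leq alm + C \quad \mbox{ and } \quad \sum_{i=0}^{l-1} b_m(f^{im}x) \geq blm - C. $$
These points form a closed subset of $M$.
\end{definition}

\begin{lemma}\label{l.rates}
The numbers $\chi(x)$, $\mu(x)$, $\chi_*$ and $\mu_*$ do not depend on the metrics, and the following holds.
\begin{itemize}
\item[(i)] If $\alpha > \alpha^u(x)$, then $x$ is $(m,a,b,C)$-controlled for some integers $m, C$ and some rational numbers $a, b$ with $a < \alpha b$.
\item[(ii)] At every periodic point, and at almost every point of every ergodic invariant measure, we have $\chi(x) = \lim a_n(x)/n$ and $\mu(x) = \lim b_n(x)/n$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $a_m$ is subadditive over $f$ and the sequence $b_m$ is superadditive. So replacing $m$ by a multiple can only decrease the upper limit and increase the lower limit in Definition \ref{d.rates}, and the same is true of $\max a_m/m$ and $\min b_m/m$. We may therefore use one arbitrarily large $m$ for both $\chi$ and $\mu$. This gives (i). It also gives the independence of the metrics, since a change of metrics alters $a_m$ and $b_m$ by an amount bounded independently of $m$.

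In (ii), subadditivity gives $\chi(x) \geq \lim a_n(x)/n$. On a periodic orbit $a_m/m$ converges uniformly, which gives the opposite inequality. For an ergodic measure, $a_m/m$ converges in $L^1$ to a constant by the subadditive ergodic theorem. The Birkhoff average of $a_m/m$ under $f^m$ is a conditional expectation of $a_m/m$, so it converges in $L^1$ to the same constant as $m \to \infty$. It converges almost everywhere along a subsequence, which gives the opposite inequality. The argument for $\mu$ is the same.
\end{proof}

The next lemma explains the role of the critical order. An error of order $\alpha > \alpha^u(x)$ at $x$ is still small when a Bowen ball about $x$ has been blown up to a plaque.

\begin{lemma}\label{l.shadow}
Fix $m, a, b, C$ and $\alpha$ with $a < \alpha b$, and fix $A > 0$. There are $r, \gamma, C' > 0$ with the following property. Let $x$ be $(m,a,b,C)$-controlled, let $\rho \leq r$ and $n \geq 0$, and let $z \in B_n(x,\rho)$ and $y \in \R^N$ satisfy
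$$ |y - h(z)| \leq A \, d^u(x,z)^{\alpha}. $$
Then
$$ |F^n(y) - h(f^n z)| \leq C' \rho^{\alpha} e^{-\gamma n}. $$
\end{lemma}

\begin{proof}
Choose $\epsilon > 0$ such that $\gamma := \alpha(b - \epsilon) - (a+\epsilon)$ is positive. By uniform continuity there are $\delta > 0$ and $r \leq r_0$ such that, for all $p \in M$,
\begin{itemize}
\item[(a)] $F^m$ is $e^{a_m(p) + \epsilon m}$-Lipschitz on the ball of radius $\delta$ about $h(p)$ in $\R^N$;
\item[(b)] $f_p^{-m}$ multiplies the distance to the center of $W_r(f^m p)$ by at most $e^{-b_m(p) + \epsilon m}$; and
\item[(c)] $|h - h(p)| < \delta/2$ on $W_r(p)$.
\end{itemize}
Let $l$ be the integer part of $n/m$. Applying (b) $l$ times gives $d^u(x,z) \leq C_1 \rho \, e^{-(b-\epsilon)n}$, where $C_1 := e^{C + bm}$. Put $\Delta_i := |F^{im}(y) - h(f^{im}z)|$ and $C_2 := e^C A C_1^{\alpha}$. Then for $0 \leq i \leq l$,
\begin{equation}\label{e.Delta}
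e^{C + (a+\epsilon) im} \Delta_0 \leq C_2 \rho^{\alpha} e^{-\gamma n}.
\end{equation}
Decrease $r$ so that $C_2 r^{\alpha} < \delta/2$.

We claim that $\Delta_i$ is bounded by the left hand side of (\ref{e.Delta}) for $0 \leq i \leq l$. Suppose this holds for all indices $j < i$. By (c), both $F^{jm}(y)$ and $h(f^{jm}z)$ then lie within $\delta$ of $h(f^{jm}x)$. Multiplying the Lipschitz constants in (a) gives the claim for $i$. The remaining $n - lm$ iterations of $F$ cost a factor at most $L^m$, so we may take $C' := L^m C_2$.
\end{proof}

\section{Propagation of smoothness: The basic estimate}\label{s.estimate}

\begin{definition}\label{d.seminorm}
For a $C^k$ map $u: W_\rho(x) \to \R^N$, put
$$ [u]_{k,x,\rho} := \rho^k \sup_{\B(\rho)} \| D^k (u \circ e_x) \|. $$
We say that $u$ is {\em $\eta$-close to $h$ on half of} $W_\rho(x)$ if the set where $|u - h| \leq \eta$ has proportion at least $1/2$ in $W_\rho(x)$.
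\end{definition}

Everything rests on the following proposition. It allows the radius to grow by a factor $\sigma$, a freedom needed only for condition (5) of Theorem \ref{t.leaf}.

\begin{proposition}\label{p.step}
Let $\sigma \geq 1$ and $k \geq 2$ satisfy $L (\sigma \kappa)^k \leq 1/2$. There are $\eta > 0$ and $\rho_0 \in (0, r_0]$ with the following property. Let $x \in M$ and $0 < \rho \leq \rho' \leq \min\{\sigma \rho, \rho_0\}$. Let $u: W_\rho(x) \to \R^N$ be a $C^k$ map which is $\eta$-close to $h$ on half of $W_\rho(x)$ and satisfies $[u]_{k,x,\rho} \leq \eta$. Then $u' := F \circ u \circ f_x^{-1}$ is defined on $W_{\rho'}(fx)$ and
$$ [u']_{k,fx,\rho'} \leq \eta. $$
\end{proposition}

The proof uses a weak form of the Remez inequality.

\begin{lemma}\label{l.Remez}
There is a constant $C_k$, depending only on $k$, $d$ and $N$, with the following property. Let $\eta > 0$ and let $w: \B(1) \to \R^N$ be a $C^k$ map with $\|D^k w\| \leq \eta$. Assume that $|w| \leq 2\eta$ on a subset of $\B(1)$ of at least half its volume. Then $\|D^j w\| \leq C_k \eta$ on $\B(1)$ for $0 \leq j \leq k$.
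\end{lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of $w$ at $0$ of degree $k-1$. Then $\|D^j(w - T)\| \leq \eta$ for $0 \leq j \leq k$, so $|T| \leq 3\eta$ on half of the ball. It suffices to bound the coefficients of $T$ by a constant times $\eta$. If no such constant existed, there would be polynomial maps $T_i$ of degree less than $k$, with coefficient vectors of norm one, such that $|T_i| \leq 1/i$ on half of the ball. A limit $T_\infty$ of a subsequence is nonzero, and for every $\epsilon > 0$ it satisfies $|T_\infty| \leq \epsilon$ on half of the ball. Its zero set then has positive volume, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.step}]
The number $\eta \leq 1$ will be chosen first. We then take $\rho_0$ so small that $|h - h(x)| \leq \eta$ on $W_{\rho_0}(x)$ for all $x \in M$. Define on $\B(1)$
$$ w(v) := u(e_x(\rho v)) - h(x), \qquad G(v) := \rho^{-1} g_x(\rho' v). $$
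Then $\|D^k w\| \leq \eta$, and $|w| \leq 2\eta$ on half of $\B(1)$. By Lemma \ref{l.Remez},
\begin{equation}\label{e.w}
\|D^j w\| \leq C_k \eta \quad \mbox{for } 0 \leq j \leq k.
\end{equation}
By (U2), we have $G(0) = 0$ and
\begin{equation}\label{e.G}
\|DG\| \leq \sigma \kappa < 1, \qquad \|D^j G\| \leq K_j \sigma \rho_0 \quad \mbox{for } j \geq 2.
\end{equation}
In particular $G$ maps $\B(1)$ into itself. So $u'$ is defined on $W_{\rho'}(fx)$, and
$$ u'(e_{fx}(\rho' v)) = F\big(h(x) + w(G(v))\big). $$

Differentiate the right hand side $k$ times. One of the terms is
$$ DF \cdot D^k w \, (DG, \ldots, DG), $$
and its norm is at most $L \eta (\sigma\kappa)^k \leq \eta/2$. Every other term is a product of a derivative of $F$ with derivatives of $w$ and $G$ of positive order. It contains either at least two derivatives of $w$, or one derivative of $w$ and a derivative of $G$ of order at least two. All derivatives of $F$ are bounded on $\R^N$. So (\ref{e.w}) and (\ref{e.G}) give
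$$ [u']_{k,fx,\rho'} \leq \frac{\eta}{2} + C \eta^2 + C \eta \rho_0, $$
where $C$ depends only on $k$, $\sigma$, $C_k$, $F$ and $K_2, \ldots, K_k$. It remains to choose $\eta \leq 1/(4C)$ and then $\rho_0 \leq 1/(4C)$.
\end{proof}

\begin{remark}\label{r.iterate}
The proof uses only (U2) and the uniform continuity of $h$. So Proposition \ref{p.step} also holds for the pair $(f^m, F^m)$, with its own constants. After decreasing $r_0$, any number less than $1$ and greater than $\max_x e^{-b_m(x)}$ can then serve as $\kappa$.
\end{remark}

Proposition \ref{p.step} will be applied to approximations of $h$. Applied to $h$ itself, it carries smoothness from one plaque to all of them.

\begin{proposition}\label{p.limit}
Suppose that for arbitrarily large $k$ there are a radius $\rho \leq r_0$, points $y_j \in M$ and $C^k$ maps $u_j: W_\rho(y_j) \to \R^N$ such that
\begin{itemize}
\item[(i)] $\sup_j \, [u_j]_{k,y_j,\rho} < \infty$; and
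\item[(ii)] $(u_j - h) \circ e_{y_j} \to 0$ in measure on $\B(\rho)$.
\end{itemize}
Then $h$ satisfies condition (1) of Theorem \ref{t.leaf}.
\end{proposition}

\begin{proof}
Fix such a $k$ with $k \geq 3$ and $L \kappa^{k-1} \leq 1/2$. Passing to a subsequence, assume that $y_j$ converges to a point $y$. By (U1), the maps $h \circ e_{y_j}$ converge uniformly to $h \circ e_y$. Since $h$ is bounded, (i), (ii) and Lemma \ref{l.Remez} show that the maps $u_j \circ e_{y_j}$ are bounded in $C^k(\B(\rho))$ for large $j$. By the Arzel\`a--Ascoli theorem and (ii), the map $h \circ e_y$ is of class $C^{k-1}$ on $\B(\rho)$.

Put $U := W_{\rho/2}(y)$. Let $\eta$ and $\rho_0$ be given by Proposition \ref{p.step} for the order $k-1$ and $\sigma = 1$. If $s \leq \rho_0$ is small enough, then $[h]_{k-1,x,s} \leq \eta$ for all $x \in U$. Since $F \circ h \circ f_x^{-1} = h$, Proposition \ref{p.step} with $u = h$ shows by induction that $h$ is of class $C^{k-1}$ on $W_s(f^nx)$ and
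$$ [h]_{k-1,f^n x,s} \leq \eta \quad \mbox{for all } x \in U \mbox{ and } n \geq 0. $$
By Lemma \ref{l.Remez}, the maps $h \circ e_p$ for $p \in \bigcup_{n \geq 0} f^n(U)$ are bounded in $C^{k-1}(\B(s))$. In case (F), we have for $0 \leq t \leq 1$
$$ h \circ e_{f^t p} = F^t \circ (h \circ e_p) \circ (e_p^{-1} \circ f^{-t} \circ e_{f^t p}). $$
So, after decreasing $s$, such a bound also holds at the points $f^t p$.

In all three cases the bound holds on a dense set of points $p$, by (U3). By (U1) and the Arzel\`a--Ascoli theorem, $h \circ e_p$ is of class $C^{k-2}$ on $\B(s)$ for every $p \in M$, and it depends continuously on $p$ in the $C^{k-2}$ topology. As $k$ is arbitrarily large, this proves (1).
\end{proof}

\section{Propagation of smoothness: Proof of Theorem \ref{t.leaf}}\label{s.leaf}

Condition (1) implies the other four. For (2), (3) and (4) take the restriction of $h$ to a leaf, and for (5) take its Taylor polynomials. We prove the converse implications one at a time.

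\begin{proof}[Proof that (2) implies (1)]
We may assume that $r \leq r_0$ and that $P$ is defined on $W_r(x)$. Define smooth maps
$$ u_n := F^n \circ P \circ f_x^{-n} : W_r(f^n x) \to \R^N. $$
By (2), the supremum of $|u_n - h|$ tends to zero. Fix $k \geq 2$ with $L \kappa^k \leq 1/2$, and take $\eta$ and $\rho_0$ from Proposition \ref{p.step} with $\sigma = 1$. Choose $n_0$ such that $|u_n - h| \leq \eta$ for $n \geq n_0$. Then choose $\rho \leq \min\{r/2, \rho_0\}$ so small that $[u_{n_0}]_{k, f^{n_0}x, \rho} \leq \eta$.

Since $u_{n+1} = F \circ u_n \circ f_{f^nx}^{-1}$, Proposition \ref{p.step} gives $[u_n]_{k,f^nx,\rho} \leq \eta$ for all $n \geq n_0$. So Proposition \ref{p.limit} applies.
\end{proof}

\begin{proof}[Proof that (3) implies (2)]
There are a smooth map $P$ and a constant $A$ with $|P(z) - h(z)| \leq A \, d^u(x,z)^\alpha$ for $z$ near $x$ in $W^u(x)$. By Lemma \ref{l.rates} (i), we can apply Lemma \ref{l.shadow} with $y = P(z)$. This gives (2), with exponential convergence.
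\end{proof}

\begin{proof}[Proof that (4) implies (1)]
By Lemma \ref{l.rates} (i), the set $S$ is covered by countably many closed sets of controlled points. Replacing $S$ by a compact subset of positive volume, we may assume that all its points are $(m,a,b,C)$-controlled for the same $m,a,b,C$, with $a < \alpha b$.

Let $Q$ be the map of class $C^\alpha$ which agrees with $h$ on $S$. For $x \in S$, let $P_x: W_{r_0}(x) \to \R^N$ be such that $P_x \circ e_x$ is the Taylor polynomial of $Q \circ e_x$ at $0$ of degree $\lfloor \alpha \rfloor$. Since $S$ is compact, there is a constant $A$ such that
$$ |P_x(z) - h(z)| \leq A \, d^u(x,z)^\alpha \quad \mbox{for all } x \in S \mbox{ and } z \in S \cap W_{r_0}(x). $$
Let $r$, $\gamma$ and $C'$ be given by Lemma \ref{l.shadow}.

Fix $k > \max\{\alpha, 1\}$ with $L\kappa^k \leq 1/2$, and take $\eta$ and $\rho_0$ from Proposition \ref{p.step} with $\sigma = 1$. Choose $\rho \leq \min\{r, \rho_0\}$ so small that $C' \rho^\alpha \leq \eta$ and Lemma \ref{l.density} applies. Let $x \in S$ be the point given by that lemma, and put
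$$ u_n := F^n \circ P_x \circ f_x^{-n} : W_\rho(f^n x) \to \R^N. $$
By Lemma \ref{l.shadow},
$$ |u_n - h| \leq \eta \, e^{-\gamma n} \quad \mbox{on } f^n(S \cap B_n(x,\rho)). $$
By the choice of $x$, every $u_n$ is therefore $\eta$-close to $h$ on half of $W_\rho(f^nx)$, and $(u_n - h) \circ e_{f^nx} \to 0$ in measure. We have $[u_0]_{k,x,\rho} = 0$ because $k > \alpha$. Proposition \ref{p.step} gives $[u_n]_{k,f^nx,\rho} \leq \eta$ for all $n$, and Proposition \ref{p.limit} applies.
\end{proof}

\begin{proof}[Proof that (5) implies (1)]
Choose $a > \chi_*$ and $0 < c < b < \mu_*$ with $a < \alpha c$. Choose $m$ such that $a_m < am$ and $b_m > bm$ on $M$. There is $\delta > 0$ such that $F^m$ is $e^{am}$-Lipschitz on the ball of radius $\delta$ about any point of $h(M)$.

By Remark \ref{r.iterate}, Proposition \ref{p.step} applies to $(f^m, F^m)$ with $\kappa = e^{-bm}$, with $\sigma = e^{cm}$ and with any sufficiently large $k$. Fix such a $k$, larger than the degrees of the $Q_j$, and let $\eta$ and $\rho_0$ be the resulting constants. For large $j$ we have $\rho_j < \rho_0$. Put $\rho_{j,i} := \min\{\sigma^i \rho_j, \rho_0\}$, and let $n_j$ be the least $i$ with $\rho_{j,i} = \rho_0$. For $0 \leq i \leq n_j$, define
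$$ u_{j,i} := F^{im} \circ Q_j \circ e_{x_j}^{-1} \circ f_{x_j}^{-im} : W_{\rho_{j,i}}(f^{im} x_j) \to \R^N. $$
Since $\sigma^{n_j} \leq \sigma \rho_0/\rho_j$, we have for these $i$
$$ e^{ami} \rho_j^{\alpha} \leq \epsilon_j := (\sigma \rho_0)^{a/c} \rho_j^{\alpha - a/c}, $$
and $\epsilon_j \to 0$. Take $j$ so large that $\epsilon_j < \min\{\delta, \eta\}$. By induction on $i$, the choice of $\delta$ gives $|u_{j,i} - h| \leq e^{ami} \rho_j^\alpha \leq \epsilon_j$.

We have $[u_{j,0}]_{k,x_j,\rho_j} = 0$. So $n_j$ applications of Proposition \ref{p.step} give $[u_{j,n_j}]_{k,y_j,\rho_0} \leq \eta$, where $y_j := f^{m n_j} x_j$. Proposition \ref{p.limit} applies to the maps $u_{j,n_j}$. This completes the proof of Theorem \ref{t.leaf}.
\end{proof}

\section{Smoothness of conjugacies}\label{s.conjugacy}

To pass from the leaves to the manifold, we use the following theorem of Journ\'e \cite{Jo}.

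\begin{theorem}\label{t.Journe}
Let two continuous foliations of a manifold be transverse, of complementary dimensions, and have uniformly smooth leaves. A function which is uniformly smooth along the leaves of both foliations is smooth.
\end{theorem}

Here uniform smoothness means that the leafwise derivatives of every order exist and are continuous on the manifold.

Theorem \ref{t.main} makes no assumption on the rank of the Taylor expansion. So we also have to exclude critical points.

\begin{proposition}\label{p.Jacobian}
If a conjugacy $h$ satisfies condition (1) of Theorem \ref{t.leaf}, then its derivative along unstable leaves is invertible at every point.
\end{proposition}

\begin{proof}
A conjugacy maps unstable leaves homeomorphically onto unstable leaves. Let $J: M \to [0,\infty)$ be the absolute value of the Jacobian of $h$ along the leaves. It is continuous, and by Sard's theorem it is not identically zero. By the chain rule,
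\begin{equation}\label{e.J}
J \circ f = e^{\varphi} J, \qquad \varphi := \log {\rm Jac}^u F \circ h - \log {\rm Jac}^u f,
\end{equation}
where ${\rm Jac}^u$ is the unstable Jacobian. We must show that the zero set $Z$ of $J$ is empty.

In case (E), the relation (\ref{e.J}) gives $f^{-1}(Z) = Z$. The iterated preimages of any point are dense, and $Z$ is a proper closed subset. So $Z$ is empty.

In cases (D) and (F), the function $\varphi$ is H\"older continuous, because so are the conjugacy and the unstable bundles. We claim that for $z$ in the local strong stable manifold of $y$,
\begin{equation}\label{e.holonomy}
J(z) = J(y) \exp \sum_{n=0}^{\infty} \big( \varphi(f^n y) - \varphi(f^n z) \big).
\end{equation}
The series converges uniformly, so both sides are continuous in $(y,z)$. It is therefore enough to treat points $y$ with dense forward orbit. The open set $M \setminus Z$ is nonempty and invariant, under the whole flow in case (F). So a subsequence of $f^n y$ converges to a point outside $Z$. Along it, $J(f^n z)/J(f^n y)$ tends to $1$, and iterating (\ref{e.J}) gives (\ref{e.holonomy}).

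Thus $Z$ is a union of stable leaves. Reversing time in the same argument shows that it is a union of unstable leaves. In case (F) it is also a union of orbits. By the local product structure, $Z$ is open. Since it is a proper closed subset of the connected manifold $M$, it is empty.
\end{proof}

\begin{proposition}\label{p.twosides}
Let $h$ be a conjugacy satisfying condition (1) of Theorem \ref{t.leaf}. In cases (D) and (F), assume that it also satisfies this condition for the reversed time. Then $h$ is a smooth diffeomorphism.
\end{proposition}

\begin{proof}
In case (E), condition (1) says that $h$ is smooth. In case (D), it is smooth by Theorem \ref{t.Journe}. In case (F), the identity $h(f^t (e_x (v))) = F^t(h(e_x (v)))$ shows that $h$ is uniformly smooth along weak unstable leaves. So Theorem \ref{t.Journe} applies to the weak unstable and strong stable foliations.

By Proposition \ref{p.Jacobian}, the derivative $Dh$ maps the unstable bundle of $f$ isomorphically onto that of $F$, and likewise for the stable bundles. In case (F) it also maps one generating vector field to the other. So $Dh$ is invertible everywhere, and the homeomorphism $h$ is a diffeomorphism.
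\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Under (i), the restriction of $h$ to $W^u(x)$ is $\alpha$-smooth at $x$, so condition (3) of Theorem \ref{t.leaf} holds. Under (ii), the absolute continuity of the strong unstable foliation shows that $S$ meets some leaf in a set of positive leaf volume, so condition (4) holds. In cases (D) and (F) the same is true for the reversed time. The theorem now follows from Theorem \ref{t.leaf} and Proposition \ref{p.twosides}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.conformal}]
Let $p$ be a point of period $\tau$ such that $R := D_p f^\tau|_{E^u}$ is conformal, with factor $\lambda > 1$. The linear map $H := D_p h|_{E^u}$ conjugates $R$ to the corresponding derivative $\w{R}$ of $F^\tau$ at $h(p)$. All eigenvalues of $R$ and $\w{R}$ have modulus $\lambda$, so there are no resonances. By Sternberg's theorem \cite{St}, the two return maps are linear in suitable smooth coordinates on the unstable leaves near $p$ and $h(p)$. In these coordinates,
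$$ h(v) = \w{R}^n h(R^{-n} v) = Hv + \w{R}^n \, o(\lambda^{-n}) \quad \mbox{as } n \to \infty. $$
Since $\|\w{R}^n\| = O(\lambda^n)$, we get $h(v) = Hv$. So $h$ is smooth near $p$ in $W^u(p)$, and condition (3) of Theorem \ref{t.leaf} holds. The stable side is treated in the same way, and Proposition \ref{p.twosides} applies.
\end{proof}

\section{Examples and geodesic flows}\label{s.examples}

We first compute the critical order in de la Llave's example.

\begin{example}\label{ex.sharp}
In Example \ref{ex.Llave}, let $\xi \in \R^2$ be an eigenvector of $A_2$ for $\lambda_2$. Define on $\T^2 \times \T^2$
$$ f(x,y) := (A_1 x, A_2 y), \qquad F(x,y) := (A_1 x, A_2 y + \epsilon \cos(2\pi x_1) \, \xi). $$
For small $\epsilon \neq 0$, the map $F$ is Anosov. Direct substitution shows that $h(x,y) := (x, y + \psi(x) \xi)$ satisfies $h \circ f = F \circ h$, where
$$ \psi(x) := - \epsilon \sum_{n=0}^{\infty} \lambda_2^{-n-1} \cos \big( 2\pi (A_1^n x)_1 \big). $$
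The $j$-th derivative of the $n$-th term is $O(\lambda_1^{(j - \alpha_0) n})$, so $\psi$ is of class $C^{\alpha_0}$. It is not smooth, because it has Fourier coefficients comparable to $\lambda_1^{-\alpha_0 n}$ at frequencies comparable to $\lambda_1^n$.

The norms of $DF^{m}$ and $DF^{-m}$ are comparable to $\lambda_2^m$, and $\mu(x) = \log \lambda_1$ in both directions of time. So the critical order is $\alpha_0$ at every point. Theorem \ref{t.main} thus fails if $\alpha$ is allowed to equal the critical order. By taking $A_1$ and $A_2$ to be powers of one matrix, we can make $\alpha_0$ any non-integral rational number greater than $1$.
\end{example}

When the leaves are one-dimensional, the borderline order $1$ is sufficient, by Theorem \ref{t.SFP}. This known result is also contained in Theorem \ref{t.leaf}, through condition (2).

\begin{example}\label{ex.onedim}
Let $h$ be a conjugacy and let $\dim E^u = 1$. Assume that the restriction of $h$ to $W^u(x)$ has a nonzero derivative at $x$, and let $P$ be its affine approximation in arclength parameters. Fix a small $r > 0$ and let $\ell_n$ be the length of $B_n(x,r)$. Then $h(B_n(x,r))$ has length comparable to $\ell_n$, and $|P - h| = o(\ell_n)$ on $B_n(x,r)$. By bounded distortion, the unstable derivative of $F^n$ is $O(1/\ell_n)$ on the interval concentric with $h(B_n(x,r))$ and twice as long. Hence (2) holds.
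\end{example}

Finally, we consider a map $h$ which is not a conjugacy.

\begin{example}\label{ex.Grassmann}
Let $f^t$ be a smooth transitive Anosov flow on $M$, with strong stable bundle $E^s$. Let $Y$ be the Grassmann bundle of subspaces of $TM$ of the same dimension as $E^s$, and let $F^t$ be the flow on $Y$ induced by $Df^t$. The continuous map $h(x) := E^s_x$ is as in Set-up \ref{set.main}.

This map is always uniformly smooth along weak stable leaves, because $E^s$ is tangent to the strong stable leaves and invariant under the flow. By Theorem \ref{t.Journe}, each of the conditions of Theorem \ref{t.leaf} is therefore equivalent to the smoothness of $E^s$ on $M$.
\end{example}

For geodesic flows, a smooth splitting is very restrictive. The following theorem combines the results of Benoist--Foulon--Labourie \cite{BFL} and Besson--Courtois--Gallot \cite{BCG}. For surfaces it is due to Ghys \cite{Gh}.

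\begin{theorem}\label{t.BFL}
A closed connected Riemannian manifold of negative sectional curvature is locally symmetric if the strong stable and strong unstable distributions of its geodesic flow are smooth.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{c.geodesic}]
The geodesic flow $f^t$ on the unit tangent bundle $M$ of $X$ is a transitive Anosov flow. Define $Y$, $F^t$ and $h$ as in Example \ref{ex.Grassmann}. The comparison theorem for Jacobi fields gives $\mu_* \geq a$ and $\|Df^{t}\| \leq C e^{b|t|}$.

The derivative of $F^t$ preserves the subspaces tangent to the fibers of $Y \to M$. At $h(x)$ this subspace is $\Hom(E^s_x, T_xM/E^s_x)$, on which the derivative acts by $\zeta \mapsto Df^t \circ \zeta \circ Df^{-t}$. For $t \geq 0$, this action has norm $O(e^{2bt})$. The action on the quotient $T_xM$ has norm $O(e^{bt})$. Summing the off-diagonal terms of the resulting block triangular product gives $\|D_{h(x)} F^m\| = O(e^{2bm})$. Hence $\alpha^u_* \leq 2b/a < \alpha$.

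The first hypothesis of the corollary now gives condition (3) of Theorem \ref{t.leaf}. By the absolute continuity of the strong unstable foliation, the second gives condition (4). So $E^s$ is smooth by Example \ref{ex.Grassmann}. The involution $v \mapsto -v$ of $M$ exchanges $E^s$ and $E^u$, so $E^u$ is smooth as well, and Theorem \ref{t.BFL} applies.
\end{proof}

\end{document}
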